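\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\title{Property (QT) Does Not Imply the Approximation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\begin{abstract}
Property (QT) of Bestvina, Bromberg and Fujiwara asks that a finitely generated group act on a finite product of quasi-trees with undistorted orbits. When all the factors are trees, such a group is weakly amenable. We construct a finitely generated torsion-free group with property (QT) that has neither the approximation property (AP) of Haagerup and Kraus nor the weak Haagerup property. In particular, property (QT) does not imply weak amenability. Our group acts on a product of two quasi-trees and four simplicial trees.
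\end{abstract}

\maketitle

\section{Introduction}

A \textit{quasi-tree} is a geodesic metric space that is quasi-isometric to a simplicial tree. A finitely generated group $\Gamma$ has \textit{property} (QT) if it acts isometrically on a finite product of quasi-trees, equipped with the $\ell^1$-metric, in such a way that the orbit maps
\begin{align*}
\Gamma\to Y_1\times\dots\times Y_N,\qquad g\mapsto gy,
\end{align*}
are quasi-isometric embeddings. Bestvina, Bromberg and Fujiwara introduced this property in \cite{BBF21}, and established it for mapping class groups and for residually finite hyperbolic groups. It has since been verified for most $3$-manifold groups \cite{HNY} and for many hierarchically hyperbolic groups \cite{Tao}.

A group is \textit{weakly amenable} \cite{CH89} if the constant function $1$ is a pointwise limit of finitely supported functions whose Herz-Schur norms stay bounded. Haagerup and Kraus \cite{HK94} relaxed this to the \textit{approximation property} (AP), in which the limit is taken in the weak$^*$-topology and no bound is imposed. The two properties correspond to the completely bounded approximation property and the operator space approximation property of the reduced group $C^*$-algebra. We refer to \cite{Ver24a} for a survey.

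Several results point to a link between these notions. A group acting properly on a finite product of trees, or on any finite-dimensional CAT(0) cube complex, is weakly amenable \cite{GH10, Mi08}. Hyperbolic groups, some of which have property (T) and therefore only bounded actions on trees, are weakly amenable as well \cite{Oz08}. Vergara \cite{Ver24b} showed that the affine action on $\ell^1$ associated to a tree survives, as a uniformly Lipschitz action, when the tree is replaced by a quasi-tree. Moreover, the classical examples of exact groups without (AP), namely lattices in simple Lie groups of higher rank \cite{LS11, HL13}, do not have property (QT) (see \cite{Hae20, BBF21}).

This raises the problem of whether property (QT) implies weak amenability, or at least (AP). An affirmative answer would apply at once to all the classes above, mapping class groups included. As far as we know the problem has remained open, even with property (QT) replaced by the existence of a metrically proper action on a finite product of quasi-trees. We answer it in the negative.

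\begin{thm}
\label{main theorem}
There exists a finitely generated torsion-free group $\Gamma$ with the following properties.
\begin{enumerate}[$($a$)$]
\item $\Gamma$ acts isometrically on two quasi-trees and four simplicial trees, and the orbit maps of the diagonal action on their product are quasi-isometric embeddings. In particular, $\Gamma$ has property \textup{(QT)}.
\item $\Gamma$ has neither \textup{(AP)} nor the weak Haagerup property. In particular, it is not weakly amenable.
\end{enumerate}
\end{thm}

The defining relations of $\Gamma$ are squares whose opposite sides differ in length by a bounded amount. If these relations are sparse, the discrepancies can be absorbed into the bounded errors of a quasi-tree. This gives (a), by means of the projection machinery of \cite{BBF15}, square complexes with horizontal and vertical edges as in \cite{Wi07}, and a combinatorial form of Dunwoody's tracks \cite{Du85}. If the relations are also chosen at random, then every Herz-Schur multiplier has almost the same average over products of two short sides as over products of two long sides. This produces a sequence of probability measures that escapes to infinity but converges in the predual of the multiplier algebra, which gives (b). That way of ruling out (AP) is due to Lafforgue and de la Salle \cite{LS11} and Haagerup and de Laat \cite{HL13}, and the idea of placing expanders in random presentations goes back to Gromov \cite{Gr03}. Our presentation is infinite. We make no claim about finitely presented groups, or about mapping class groups.

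Quasi-trees have asymptotic dimension at most one, so $\Gamma$ has finite asymptotic dimension and is exact \cite{HR00}. Together with \cite{HK94}, with \cite[Corollary 1.3]{Ver24b}, and with the invariance of (AP) and of the weak Haagerup property under von Neumann equivalence \cite[Theorem 1.1]{Ish}, Theorem \ref{main theorem} thus yields the following.

\begin{cor}
Let $\Gamma$ be as in Theorem \ref{main theorem}. Then $C^*_r(\Gamma)$ is exact but fails the operator space approximation property. The group $\Gamma$ has a uniformly Lipschitz affine action on $\ell^1$ with quasi-isometrically embedded orbits, yet no group measure equivalent or W$^*$-equivalent to $\Gamma$ has \textup{(AP)} or the weak Haagerup property.
\end{cor}

\section{Preliminaries and Notations}

This section contains the facts about multipliers, square complexes and quasi-trees on which the proof rests. Word length is denoted by $|\cdot|$.

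\subsection{Herz-Schur multipliers}

Let $\Gamma$ be a countable group. We write $B_2(\Gamma)$ for the space of functions $\varphi:\Gamma\to\mathbb C$ that admit a factorization
$$\varphi(t^{-1}s)=\langle\xi(s),\eta(t)\rangle,\qquad s,t\in\Gamma,$$
with bounded maps $\xi,\eta$ from $\Gamma$ to a Hilbert space. The norm $\|\varphi\|_{B_2}$ is the infimum of $\|\xi\|_\infty\|\eta\|_\infty$, and it dominates $\|\varphi\|_\infty$. For $\mu\in\ell^1\Gamma$ put $\langle\mu,\varphi\rangle=\sum_g\mu(g)\varphi(g)$ and
$$\|\mu\|_Q=\sup\{|\langle\mu,\varphi\rangle| : \|\varphi\|_{B_2}\leq1\}.$$
The completion $Q(\Gamma)$ of $\ell^1\Gamma$ in this norm has dual $B_2(\Gamma)$ (see \cite{HK94}).

\begin{defn}
The group $\Gamma$ has (AP) \cite{HK94} if $1$ belongs to the $\sigma(B_2(\Gamma),Q(\Gamma))$-closure of the finitely supported functions. It has the \textit{weak Haagerup property} \cite{Kn16} if $1$ is the pointwise limit of a $\|\cdot\|_{B_2}$-bounded net in $B_2(\Gamma)\cap c_0(\Gamma)$.
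\end{defn}

On bounded subsets of $B_2(\Gamma)$, pointwise convergence and weak$^*$-convergence agree. Hence weak amenability implies both properties.

\begin{lem}
\label{lem:criterion}
Let $(\mu_k)$ be probability measures on $\Gamma$ with $\|\mu_k\|_\infty\to0$ and $\sum_k\|\mu_k-\mu_{k+1}\|_Q<\infty$. Then $\Gamma$ has neither \textup{(AP)} nor the weak Haagerup property.
\end{lem}
\begin{proof}
The sequence converges to some $q\in Q(\Gamma)$. We have $\langle q,1\rangle=1$, while $\langle q,\varphi\rangle=0$ for all $\varphi\in B_2(\Gamma)\cap c_0(\Gamma)$. So $1$ is not in the weak$^*$-closure of $B_2(\Gamma)\cap c_0(\Gamma)$.
\end{proof}

For a real matrix $\omega$ indexed by a finite set $I$, let $\|\omega\|_{\infty\to1}$ be the maximum of $|\sum_{v,w}\omega(v,w)s(v)s'(w)|$ over all $s,s':I\to\{-1,1\}$. Grothendieck's inequality (see \cite{Pi12}) says that
$$\Big|\sum_{v,w}\omega(v,w)\langle\xi_w,\eta_v\rangle\Big|\leq2\|\omega\|_{\infty\to1}$$
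for all vectors $\xi_w,\eta_v$ in the unit ball of a real Hilbert space. Multiplying by a unimodular scalar and taking real parts gives the same bound in a complex Hilbert space. Since $\varphi(gh)=\langle\xi(h),\eta(g^{-1})\rangle$, we get, for arbitrary elements $g_v,h_w\in\Gamma$,
\begin{equation}
\label{eq:grothendieck}
\Big\|\sum_{v,w}\omega(v,w)\,\delta_{g_vh_w}\Big\|_Q\leq2\|\omega\|_{\infty\to1}.
\end{equation}

\subsection{Square complexes}
\label{sec:squares}

Let $X$ be a CAT(0) square complex, not necessarily locally finite. Geodesics and distances are taken in the $1$-skeleton. We use the following standard facts (see \cite{Sa95, Wi12}). Every hyperplane separates $X$ into two half-spaces, and a path is geodesic if and only if it crosses no hyperplane twice. The carrier of a hyperplane $H$ is a convex subcomplex isomorphic to $H\times[0,1]$. If $P$ is a convex subcomplex, then every vertex $z$ has a unique nearest vertex in $P$, called its \textit{gate}, and no hyperplane crossing $P$ separates $z$ from its gate. Thus the distance between the gates of $z$ and $z'$ is the number of hyperplanes that cross $P$ and separate $z$ from $z'$.

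Suppose now that the edges of $X$ are colored $1$ and $2$ so that the colors alternate around every square. For $i\in\{1,2\}$ let $i^*=3-i$. Each component of the subgraph formed by all vertices and the edges of one color is locally convex, and is therefore a convex tree. Each hyperplane has a color, that of its dual edges, and distinct hyperplanes of the same color are disjoint. So the components of color $i^*$ and the hyperplanes of color $i$ are the vertices and the edges of a tree $S_i$. Geodesics of $X$ project to geodesics of $S_i$, and
\begin{equation}
\label{eq:two trees}
d_X=d_{S_1}+d_{S_2}.
\end{equation}
Since hyperplanes are connected, the vertices and edges of $S_i$ that are crossed by a given hyperplane of color $i^*$ form a subtree of $S_i$.

\subsection{Quasi-trees from projections}

Let $(\cT_P)_{P\in\cP}$ be a family of simplicial trees, and suppose that a non-empty set $\pi_P(P')\subset\cT_P$ is given whenever $P\neq P'$. Put $d_P(P',P'')=\diam(\pi_P(P')\cup\pi_P(P''))$. For a point $y\in\cT_{P'}$, let $\pi_P(y)$ be $\{y\}$ if $P=P'$ and $\pi_P(P')$ otherwise, and define $d_P(y,y')$ accordingly. We need the following consequence of \cite[Theorems A, B and 4.13]{BBF15}.

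\begin{thm}[\cite{BBF15}]
\label{thm:BBF}
Assume that, for some $\theta$ and all distinct $P,P',P''\in\cP$,
\begin{itemize}
\item[(P0)] $\diam\pi_P(P')\leq\theta$,
\item[(P1)] at most one of $d_P(P',P'')$ and $d_{P'}(P,P'')$ exceeds $\theta$,
\item[(P2)] for fixed $P',P''$, only finitely many $P$ satisfy $d_P(P',P'')>\theta$.
\end{itemize}
Assume that a group $\Gamma$ permutes the trees isometrically and preserves the projections. Then $\Gamma$ acts isometrically on a quasi-tree $Y$ that equivariantly contains the trees $\cT_P$, and there is a constant $C$ such that, for all $y,y'\in\bigsqcup_P\cT_P$,
$$\sum_{P\,:\,d_P(y,y')>C}d_P(y,y')\leq C\,d_Y(y,y').$$
\end{thm}

\section{Presenting Groups by Tiles}

Let $\Omega_k$ be the set of the $2^k$ positive words of length $k$ in the letters $a,b$, and let $\Omega=\bigcup_{k\geq1}\Omega_k$. In the free group $F(a,b,c)$, the elements $wcw^{-1}$, $w\in\Omega$, freely generate a free subgroup. More precisely, no letter $c$ cancels in a reduced product of these elements and their inverses. So if the first factor of such a product is $(wcw^{-1})^{\pm1}$, then the product has length at least $|w|+1$.

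Take four copies $A_1,A_2,M_1,M_2$ of $F(a,b,c)$, and denote by $u_i(w)\in A_i$ and $m_i(w)\in M_i$ the copies of $wcw^{-1}$. They have length $2|w|+1$. Put $A=A_1*A_2$. In the free group $F=A*M_1*M_2*F(f_1,f_2)$, of rank $14$, define
\begin{align*}
x_i(w)=u_i(w)\,m_i(w)\,f_i\,u_i(w)^{-1},\qquad w\in\Omega,\ i\in\{1,2\}.
\end{align*}

\begin{defn}
A \textit{tile} is a quadruple $R=(v,w,v',w')\in\Omega^4$ such that $|v|=|w|$ is even and $|v'|=|w'|=|v|\pm1$. Its \textit{level} is $k(R)=\min(|v|,|v'|)$, and its \textit{corners} are the pairs $(v,w)$, $(v',w)$, $(v',w')$, $(v,w')$. For a set $\cR$ of tiles, $\Gamma_\cR$ is the quotient of $F$ by the relations
\begin{equation}
\label{eq:relation}
x_1(v)\,x_2(w)=x_2(w')\,x_1(v'),\qquad(v,w,v',w')\in\cR.
\end{equation}
The \textit{incidence graph} of $\cR$ has vertex set $\cR\sqcup(\Omega\times\{1,2\})$, with $R$ joined to $(v,1)$, $(v',1)$, $(w,2)$ and $(w',2)$. We call $\cR$ \textit{sparse} if this graph has no cycle of length at most $8$.
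\end{defn}

We picture \eqref{eq:relation} as a square with two oriented sides of each color $i$. The two sides of color $i$ begin on one and the same side of color $i^*$, and both end on the other one. In a sparse family, distinct tiles have no common corner. Moreover, if $v_1\neq v_2$, $w_1\neq w_2$ and all four pairs $(v_j,w_l)$ are corners, then they are the corners of a single tile. Indeed, a failure of either statement gives a closed non-backtracking walk of length at most $8$ in the incidence graph.

Until the end of Section \ref{sec:actions} we fix a sparse family $\cR$ and write $\Gamma=\Gamma_\cR$. Consider the graph of groups with vertex groups $A,M_1,M_2$ and with two edges $e_i^-,e_i^+$, carrying trivial groups, between $A$ and $M_i$. Its fundamental group is $F$, where $e_1^-,e_2^-$ form the maximal tree and $f_i$ runs along $e_i^+$ from $M_i$ to $A$. The word $x_i(w)$ is spelled by a loop that follows $e_i^-$ and then $e_i^+$. For each tile, attach an octagon along the loop that spells its relator. Cut the octagon into four squares by joining its \textit{center} to its four vertices of type $M_1$ or $M_2$, and call the new edges \textit{spokes}. Giving all new cells the trivial group, we obtain a square complex of groups with fundamental group $\Gamma$.

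\begin{lem}
\label{lem:cat0}
This complex of groups is developable, and its development $X$ is a \textup{CAT(0)} square complex. The link of a vertex of type $A$ contains no cycle of length $4$.
\end{lem}
\begin{proof}
By \cite[Theorem III.$\mathcal C$.4.17]{BH99}, the first assertion holds once the links in the local developments are simple bipartite graphs. The link of a center is a $4$-cycle. In the link of $M_i$, every edge joins a lift of a spoke to a lift of $e_i^\pm$, and each lift of a spoke is joined to exactly one lift of $e_i^-$ and one lift of $e_i^+$. So this link is simple and bipartite.

The link of $A$ has vertex set $A\times\{1,2\}\times\{-,+\}$. Each $g\in A$ and each corner $(v,w)$ contribute an edge
$$\text{from }\ (g\,u_1(v),1,\sigma_1)\ \text{ to }\ (g\,u_2(w),2,\sigma_2),$$
where $\sigma_i$ is $-$ or $+$ according as the side of color $i$ begins or ends at that corner. This graph is bipartite. The endpoints of an edge determine $u_1(v)^{-1}u_2(w)\in A_1*A_2$, hence the corner and $g$, so the graph is simple.

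Suppose that it has a $4$-cycle, with edges given by $g_j$ and $(v_j,w_j)$, $1\leq j\leq4$. Consecutive corners are distinct, because an edge is determined by its corner and one endpoint. Write $p_j=u_1(v_j)$ and $q_j=u_2(w_j)$, and number the edges so that
$$g_1q_1=g_2q_2,\quad g_2p_2=g_3p_3,\quad g_3q_3=g_4q_4,\quad g_4p_4=g_1p_1.$$
Then $(q_1q_2^{-1})(p_2p_3^{-1})(q_3q_4^{-1})(p_4p_1^{-1})=1$. Projecting to $A_1$ and $A_2$ gives
$$p_2p_3^{-1}p_4p_1^{-1}=1,\qquad q_1q_2^{-1}q_3q_4^{-1}=1.$$
It follows that $q_1q_2^{-1}\in A_2$ commutes with $p_2p_3^{-1}\in A_1$, so one of them is trivial. By symmetry we may assume that $q_1=q_2$, and hence $q_3=q_4$. Then $v_1\neq v_2$ and $v_3\neq v_4$. As the $p_j$ belong to a free basis, the first equation forces $v_2=v_3$ and $v_4=v_1$, and then $w_2\neq w_3$. By sparseness, the four corners belong to one tile. The first two of them lie at opposite ends of the side $x_2(w_1)$, so they have different signs $\sigma_2$. This is absurd, since the first two edges of the cycle share their endpoint of color $2$.
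\end{proof}

In particular, $A$, $M_1$ and $M_2$ embed in $\Gamma$. A finite subgroup of $\Gamma$ fixes a point of $X$, and all point stabilizers are free, so $\Gamma$ is torsion-free.

The vertices of $X$ are the cosets $gA$, $gM_1$, $gM_2$ and the centers of the octagons. For each $h\in\Gamma$ there is an edge $e_i^-(h)$ from $hA$ to $hM_i$ and an edge $e_i^+(h)$ from $hM_i$ to $hf_iA$. A side $x_i(w)$ of an octagon is a path
\begin{equation}
\label{eq:side}
e_i^-(h),\ e_i^+(hm_i(w)).
\end{equation}
We view each coset as a copy of the Cayley tree of the corresponding free group, and we call the segment $[h,hm_i(w)]\subset hM_i$ the \textit{core} of this side.

Every edge at a coset vertex has a \textit{foot} in that coset, defined as follows. Both feet of $e_i^-(h)$ are $h$. The feet of $e_i^+(h)$ are $h$ and $hf_i$. The foot of a spoke is the initial point of the core of the side on which the spoke ends.

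Give the edges $e_i^\pm(h)$ the color $i$, and the spokes ending at a vertex of type $M_i$ the color $i^*$. The colors alternate around every square, so Section \ref{sec:squares} provides two $\Gamma$-trees $S_1$ and $S_2$. The paths from $A$ to $x_i(w)A$ lie in one tree of color $i$, and for different $w$ they start with different edges. Hence
\begin{equation}
\label{eq:injective}
\text{the map }\Omega\to\Gamma,\ w\mapsto x_i(w),\text{ is injective.}
\end{equation}

\section{Constructing Actions on Quasi-Trees}
\label{sec:actions}

Here we show that $\Gamma$ has property (QT). We first bound the word length by a sum of four terms, and then find actions that detect each of them.

Fix $g\in\Gamma$. Among the geodesics of $X$ from $A$ to $gA$, choose one, $\gamma$, that contains as few centers as possible, and let $n$ be its length. At each of its centers, $\gamma$ uses two opposite spokes. Indeed, two adjacent spokes could be replaced by the other two edges of the square that they span.

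For a coset vertex $p$ of $\gamma$, let $I_p\subset p$ be the segment between the feet of the two edges of $\gamma$ at $p$. At the ends of $\gamma$, the missing feet are taken to be $1$ and $g$. Let $\angle_p$ be the length of $I_p$. Let $\Sigma_A$ be the sum of the $\angle_p$ over the vertices of type $A$, and $\Sigma_M$ the sum over those of type $M_1$ or $M_2$. Let $\Sigma_C$ be the sum of $2k(R)+1$ over the centers of $\gamma$, where $R$ is the corresponding tile.

We join the segments $I_p$ into a path $W$ from $1$ to $g$ in the Cayley graph of $\Gamma$. Crossing an edge $e_i^\pm(h)$ takes at most one letter $f_i^{\pm1}$. To pass a center, we make a \textit{detour} along at most half of its relator. A relator of level $k$ has length $24k+28\leq18(2k+1)$, so the detours have total length at most $9\Sigma_C$. Thus
\begin{equation}
\label{eq:length}
|g|\leq n+\Sigma_A+\Sigma_M+9\Sigma_C.
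\end{equation}

\begin{lem}
\label{lem:folding}
There are simplicial $\Gamma$-trees $T_1,T_2$ with base vertices $o_1,o_2$, independent of $g$, such that
$$\Sigma_A\leq d_{T_1}(o_1,go_1)+d_{T_2}(o_2,go_2)+4\Sigma_M+9\Sigma_C.$$
\end{lem}
\begin{proof}
Fix $i$. Call an edge of the Cayley graph an $A_i$-\textit{edge} if it is labeled by a generator of $A_i$. For $h\in\Gamma$, $w\in\Omega$ and an edge $\eta$ of the segment $[1,u_i(w)^{-1}]\subset A_i$, we say that the $A_i$-edges
$$h\eta\quad\text{and}\quad h\,m_i(w)f_i\,\eta$$
are \textit{matched}. Matching generates a $\Gamma$-invariant equivalence relation. Let $T_i$ be the graph obtained from the Cayley graph by identifying equivalent edges, respecting the orientations given by their labels, and collapsing every edge that is not an $A_i$-edge. Let $o_i$ be the image of $1$.

Let $E$ be an equivalence class. The $A_i$-edges of a path labeled $x_i(w)$ come in matched pairs, so every relator crosses $E$ an even number of times. Hence there is a function $\chi:\Gamma\to\mathbb Z/2$ that changes its value exactly across the edges of $E$. For a vertex $y$ of $[1,u_i(w)^{-1}]$, the obvious path from $hy$ through $h$ and $hm_i(w)f_i$ to $hm_i(w)f_iy$ also crosses $E$ an even number of times. So $\chi$ descends to $T_i$, which shows that the edge $E$ separates $T_i$. Thus $T_i$ is a tree. Every class that $W$ crosses exactly once lies on $[o_i,go_i]$.

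Call an edge of $W$ \textit{principal} if it belongs to $I_p$ for a vertex $p$ of type $A$. There are $\Sigma_A$ principal edges, and they are distinct edges of the Cayley graph. We claim that at most $4\Sigma_M$ of them are equivalent to another principal edge.

Let $\eta_0,\dots,\eta_r$, $r\geq1$, be distinct $A_i$-edges such that consecutive ones are matched and $\eta_0,\eta_r$ are principal. Say that $\eta_0\subset I_p$. The $j$-th matching involves a word $w_j$. It determines a path of the form \eqref{eq:side}, run forwards or backwards, from the coset of $A$ containing $\eta_{j-1}$ to the one containing $\eta_j$. Call two consecutive paths \textit{linked} if the last edge of the first is the first edge of the second. Linked paths are run in opposite directions, and they satisfy $w_j\neq w_{j+1}$, since otherwise $\eta_{j-1}=\eta_{j+1}$.

All paths in a maximal block of linked paths pass through the same vertex of type $M_i$. There, the feet of the first and the last edge of the block differ by a reduced product
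$$m_i(w_j)^{\pm1}\,m_i(w_{j+1})^{\mp1}\cdots,$$
which has length at least $|w_j|+1$. In particular these two edges are distinct. Replacing each block by its first and last edge, we get a non-backtracking path of color $i$. This path is the only geodesic between its endpoints, which lie on $\gamma$, so it is a subpath of $\gamma$. Its second vertex $q$ is a neighbor of $p$ on $\gamma$, and $\angle_q\geq|w_1|+1$. The edge $\eta_0$ is contained in the ball of radius $2|w_1|+1\leq2\angle_q$ about the foot in $p$ of the edge from $p$ to $q$. This foot is an endpoint of $I_p$. So each pair $(p,q)$ accounts for at most $2\angle_q$ edges $\eta_0$, and each $q$ occurs in at most two pairs. This proves the claim.

The remaining principal edges are pairwise inequivalent, so at most $9\Sigma_C$ of them are equivalent to an edge of a detour. The class of each of the others is crossed by $W$ exactly once.
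\end{proof}

We turn to the cores. Fix $i\in\{1,2\}$. The vertices of $S_i$, that is, the components of color $i^*$, are of two kinds. A \textit{strip} consists of vertices of type $M_i$, centers and spokes. Any other component consists of vertices of type $A$ and $M_{i^*}$ and edges $e_{i^*}^\pm(h)$. The two kinds alternate along every path in $S_i$. Let $\cP_i$ be the set of strips.

\begin{lem}
\label{lem:overlap}
At most two hyperplanes cross two given distinct strips in $\cP_i$.
\end{lem}
\begin{proof}
The geodesic of $S_i$ between the strips begins with two hyperplanes $H\neq H'$, which are adjacent to a component $V$ that is not a strip. Let $V_H$ and $V_{H'}$ be the subtrees of $V$ that lie in their carriers. A hyperplane crossing both strips crosses $H$ and $H'$. It is dual to only one edge of the convex tree $V$, and this edge must lie in the subtree $V_H\cap V_{H'}$.

If two edges of $V_H\cap V_{H'}$ meet at a vertex, then together with the edges dual to $H$ and $H'$ at that vertex they give a $4$-cycle in its link. By Lemma \ref{lem:cat0}, vertices of type $A$ therefore have degree at most one in $V_H\cap V_{H'}$. At a vertex of type $M_{i^*}$, the edge dual to $H$ is a spoke, and a spoke lies in only two squares. So these vertices have degree at most two. Hence $V_H\cap V_{H'}$ has at most two edges.
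\end{proof}

To a strip $P\in\cP_i$ we associate a tree $\cT_P$. Start with the disjoint union of the cosets of $M_i$ that are vertices of $P$. Each center in $P$, with tile $R$, has two neighbors in $P$. These contain the cores of the two sides of color $i$ of its octagon, of lengths $2k(R)+1$ and $2k(R)+3$. Glue the shorter core isometrically onto the initial part of the longer one, initial point to initial point, and call the resulting segment the \textit{seam} of the center. Since $P$ is a tree, the result $\cT_P$ is a tree in which each of the cosets embeds.

Every edge $e$ of color $i$ with an endpoint in $P$ has a \textit{position} $\pos(e)\in\cT_P$. If the endpoint is a coset, $\pos(e)$ is the foot of $e$ in it. At a center there are two edges of color $i$, both spokes. One of them is parallel to the two edges of type $e_i^-$ of the octagon, and its position is the initial point of the seam. The position of the other is the terminal point of the seam. By construction, if two such edges are opposite in a square, then their positions are at distance at most $2$.

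For a vertex $z\notin P$, let $H_P(z)$ be the first hyperplane on the geodesic of $S_i$ from $P$ to the component of $z$. A geodesic to $z$ from its gate in $P$ starts with an edge of color $i$, which is the unique edge at the gate dual to $H_P(z)$. Let $\rho_P(z)$ be the position of this edge. Moving along the carrier from one gate to the other, we see that if $H_P(z)=H_P(z')$, then
\begin{equation}
\label{eq:lipschitz}
d(\rho_P(z),\rho_P(z'))\leq2\cdot\#\{\text{hyperplanes crossing $P$ and separating $z$ from $z'$}\}.
\end{equation}
For $P'\in\cP_i\setminus\{P\}$, put $\pi_P(P')=\{\rho_P(z) : z\text{ is a vertex of }P'\}$. All these constructions are $\Gamma$-equivariant.

\begin{lem}
\label{lem:axioms}
The family $(\cT_P)_{P\in\cP_i}$ satisfies \textup{(P0)}, \textup{(P1)} and \textup{(P2)} with $\theta=12$.
\end{lem}
\begin{proof}
A hyperplane separating two vertices of $P'$ crosses $P'$. So \eqref{eq:lipschitz} and Lemma \ref{lem:overlap} give $\diam\pi_P(P')\leq4$, which proves (P0). If $d_P(P',P'')>12$, it follows that $d(\rho_P(z'),\rho_P(z''))>4$ for all vertices $z'\in P'$ and $z''\in P''$. By \eqref{eq:lipschitz}, in that case
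\begin{itemize}
\item[$(*)$] either $P$ lies between $P'$ and $P''$ in $S_i$, or at least three hyperplanes cross $P$ and separate $z'$ from $z''$.
\end{itemize}
Only finitely many hyperplanes separate $z'$ from $z''$, and by Lemma \ref{lem:overlap} any three of them cross at most one common strip. This proves (P2).

For (P1), suppose that $d_P(P',P'')>12$ and $d_{P'}(P,P'')>12$. Choose vertices $z'\in P'$ and $z''\in P''$, and let $z$ be the gate of $z'$ in $P$. If $P$ lies between $P'$ and $P''$, then every hyperplane that crosses $P'$ and separates $z$ from $z''$ also crosses $P$. There are at most two of these, contradicting $(*)$ for $P'$. In the same way, $P'$ does not lie between $P$ and $P''$.

By $(*)$ and Lemma \ref{lem:overlap}, there is thus a hyperplane $J$ that crosses $P$ and separates $z''$ from all of $P'$. Likewise, there is a hyperplane $J'$ that crosses $P'$ and separates $z''$ from all of $P$. They are distinct and of the same color, hence disjoint. Since $J$ does not separate $z'$ from its gate, both $J$ and $J'$ separate $z''$ from $z$. So one of them lies in the half-space of the other that contains $z''$. This is impossible, because $J$ meets $P$ and $J'$ meets $P'$.
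\end{proof}

Let $Y_i$ be the quasi-tree given by Theorem \ref{thm:BBF}. Let $P_0$ be the strip containing the vertex $M_i$, and let $y_i\in\cT_{P_0}\subset Y_i$ be the point $1\in M_i$.

\begin{lem}
\label{lem:cores}
There is a constant $C'$, independent of $g$, such that
$$\Sigma_M+\Sigma_C\leq C'\big(d_{Y_1}(y_1,gy_1)+d_{Y_2}(y_2,gy_2)+n\big).$$
\end{lem}
\begin{proof}
Fix $i$, and let $P\in\cP_i$ be a strip that meets $\gamma$. By convexity $\gamma\cap P$ is a subpath. The geodesic $\gamma$ enters and leaves it through edges $e,e'$ of color $i$. In particular there are at most $n/2$ such strips. Put $D_P=d(\pos(e),\pos(e'))$.

We first compare $D_P$ with $d_P(y_i,gy_i)$. The edge $e_i^-(1)$ joins $A$ to $M_i$ and has position $y_i$. So $\rho_{P_0}(A)=y_i$, while $\rho_P(A)=\rho_P(M_i)$ for $P\neq P_0$ by \eqref{eq:lipschitz}. In either case $\rho_P(A)\in\pi_P(y_i)$, and similarly $\rho_P(gA)\in\pi_P(gy_i)$.

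Let $z$ be the endpoint of $e$ outside $P$. Then $\pos(e)=\rho_P(z)$ and $H_P(z)=H_P(A)$. Let $\ell_P$ be the length of the part of $\gamma$ between $P$ and the preceding strip in $\cP_i$, or between $P$ and $A$ if there is no preceding strip. A hyperplane that crosses $P$ and separates $A$ from $z$ either is dual to an edge of this part, or crosses the preceding strip as well. By Lemma \ref{lem:overlap} and \eqref{eq:lipschitz},
$$d(\rho_P(A),\pos(e))\leq2(\ell_P+2).$$
The same holds for $e'$ and $gA$, with a length $\ell'_P$ defined from the other end. Since $\sum_P(\ell_P+\ell_P')\leq2n$, Theorem \ref{thm:BBF} gives
\begin{equation}
\label{eq:DP}
\sum_PD_P\leq\sum_Pd_P(y_i,gy_i)+8n\leq C\,d_{Y_i}(y_i,gy_i)+(C+8)n,
\end{equation}
where the sums run over the strips in $\cP_i$ that meet $\gamma$.

Next we bound $D_P$ from below. Suppose first that $\gamma$ enters or leaves $P$ at a center, with tile $R$. Then $e$ and $e'$ are opposite spokes at that center, and $D_P=2k(R)+1$. Every center of $\gamma$ arises in this way for exactly one value of $i$.

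Otherwise $\gamma\cap P$ begins and ends at cosets. The segments $I_p$, for the cosets $p$ in $\gamma\cap P$, then form a path in $\cT_P$ from $\pos(e)$ to $\pos(e')$, in which consecutive segments meet at the initial point of a seam. If a tree is the union of two subtrees whose intersection is a segment of length $\ell$ containing a point $q$, then
$$d(y,y')\geq d(y,q)+d(q,y')-2\ell$$
for $y$ in the first subtree and $y'$ in the second. Applying this at each seam in turn, we get
$$D_P\geq\sum_{\text{cosets }p\in\gamma\cap P}\angle_p\ -\ 2\sum_{\text{centers in }\gamma\cap P}(2k(R)+1).$$

Let $D$ be the sum of all the $D_P$ for both values of $i$. The first case gives $\Sigma_C\leq D$, and the second gives $\Sigma_M\leq D+2\Sigma_C\leq3D$. The lemma now follows from \eqref{eq:DP}.
\end{proof}

\begin{prop}
\label{prop:QT}
If $\cR$ is sparse, then the orbit maps of $\Gamma_\cR$ in
$$Y_1\times Y_2\times S_1\times S_2\times T_1\times T_2$$
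are quasi-isometric embeddings.
\end{prop}
\begin{proof}
Orbit maps of a finitely generated group are Lipschitz. Conversely, let $\Delta(g)$ be the distance by which $g$ moves the base point of the product, where the base point of $S_i$ is the component of $A$. Then $n\leq\Delta(g)$ by \eqref{eq:two trees}. Lemma \ref{lem:cores} bounds $\Sigma_M+\Sigma_C$ by a constant multiple of $\Delta(g)$, and Lemma \ref{lem:folding} then does the same for $\Sigma_A$. By \eqref{eq:length}, $|g|$ is at most a constant multiple of $\Delta(g)$.
\end{proof}

\section{Averaging Herz-Schur Multipliers}

It remains to choose the tiles, which we do by the deletion method of Erd\H{o}s \cite{Er59}. A tile of level $k$ amounts to one pair in $\Omega_k\times\Omega_k$ and one pair in $\Omega_{k+1}\times\Omega_{k+1}$. Put
$$N_k=\lceil2^{5k/4}\rceil,\qquad\varepsilon_k=4\cdot2^{-k/8}.$$
Given a list of $N_k$ tiles of level $k$ and $j\in\{k,k+1\}$, let $\nu_{k,j}$ be the empirical distribution of their pairs in $\Omega_j\times\Omega_j$. Let $\lambda_j$ be the uniform probability measure on $\Omega_j\times\Omega_j$.

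\begin{prop}
\label{prop:random}
There are lists of $N_k$ tiles of level $k$, one for each $k\geq1$, such that
\begin{enumerate}[$($a$)$]
\item $\|\nu_{k,j}-\lambda_j\|_{\infty\to1}\leq\varepsilon_k$ for $j\in\{k,k+1\}$ and all large $k$;
\item one obtains a sparse family by deleting a proportion $\beta_k$ of the $k$-th list, where $\sum_k\beta_k<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose all the words of all the tiles independently and uniformly. We show that both conditions hold almost surely.

(a) Fix $s,s':\Omega_j\to\{-1,1\}$. By Hoeffding's inequality, the averages of $s(v)s'(w)$ with respect to $\nu_{k,j}$ and $\lambda_j$ differ by more than $\varepsilon_k$ with probability at most
$$2\exp(-N_k\varepsilon_k^2/2)\leq2\exp(-8\cdot2^k).$$
There are two values of $j$, and at most $2^{4\cdot2^k}$ pairs $(s,s')$ for each. The probability that the estimate fails at level $k$ is therefore summable in $k$, and the Borel-Cantelli lemma applies.

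(b) Form the incidence graph of all the chosen tiles, treating different entries of the lists as different vertices. Delete every tile that lies on a cycle of length at most $8$. What remains is sparse.

A cycle of length at most $8$ through a given tile of level $k$ contains $r\in\{2,3,4\}$ tiles. Tiles that share a word have levels differing by at most one, so all the levels on the cycle lie in $[k-2,k+2]$. There are at most $(5N_{k+2})^{r-1}$ ways to choose the other tiles, and at most $16^r$ ways to choose the two distinct coordinates of each tile that the cycle uses. The cycle then requires $r$ coincidences between $r$ disjoint pairs of independent random words, and each has probability at most $2^{-(k-2)}$. So the given tile is deleted with probability at most
$$\sum_{r=2}^4 16^r(5N_{k+2})^{r-1}2^{-r(k-2)}=O\Big(\sum_{r=2}^42^{k(r-5)/4}\Big)=O(2^{-k/4}).$$
Hence $\sum_k\beta_k$ has finite expectation.
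\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $\cR$ be the sparse family given by Proposition \ref{prop:random}, and let $\Gamma=\Gamma_\cR$. This group is generated by $14$ elements, and we saw after Lemma \ref{lem:cat0} that it is torsion-free. Part (a) is Proposition \ref{prop:QT}.

For $j\geq1$, define $z_j:\Omega_j\times\Omega_j\to\Gamma$ by
$$z_j(v,w)=\begin{cases}x_1(v)\,x_2(w)&\text{if $j$ is even,}\\ x_2(w)\,x_1(v)&\text{if $j$ is odd,}\end{cases}$$
and let $\mu_j=(z_j)_*\lambda_j$. By \eqref{eq:injective}, $z_j$ is injective in $w$ for each fixed $v$, so $\|\mu_j\|_\infty\leq2^{-j}$.

Apply \eqref{eq:grothendieck} to the matrix $\nu_{k,j}-\lambda_j$, or to its transpose if $j$ is odd. For all large $k$, this gives
$$\|(z_j)_*\nu_{k,j}-\mu_j\|_Q\leq2\varepsilon_k,\qquad j\in\{k,k+1\}.$$
For a tile of level $k$ in $\cR$, the relation \eqref{eq:relation} says precisely that $z_k$ and $z_{k+1}$ send its two pairs to the same element of $\Gamma$. Therefore
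$$\|(z_k)_*\nu_{k,k}-(z_{k+1})_*\nu_{k,k+1}\|_1\leq2\beta_k.$$
Since $\|\cdot\|_Q\leq\|\cdot\|_1$, we obtain $\|\mu_k-\mu_{k+1}\|_Q\leq4\varepsilon_k+2\beta_k$ for all large $k$. The right-hand side is summable, so part (b) follows from Lemma \ref{lem:criterion}.
\end{proof}

\end{document}
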